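\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Al}{\underline{A}}
\newcommand{\Au}{\overline{A}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\title{From foraging cycles to prey-predator dynamical systems:\\
a proof by the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the individual based model of Bansaye and Cloez, in which predators alternate between searching and manipulating, with non-exponential and density dependent durations. We give a short pathwise proof of their averaging theorem. The foraging cycles of the whole population are numbered in a single sequence and bounded on both sides by i.i.d.\ variables. The limiting dynamical system and the limiting age distribution then follow from the strong law of large numbers and the Arzel\`a--Ascoli theorem. The convergence is almost sure in our construction, and holds under a weaker condition on the tails of the durations.
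\end{abstract}

\tableofcontents

\section{Introduction}

A functional response gives the rate at which a predator consumes preys, as a function of their density. Deriving it from the behavior of individuals is a problem with two time scales, since meals are much more frequent than births and deaths.

When all durations are exponential, the population is a Markov chain in finite dimension and the averaging methods of \cite{K92,KKP} apply. For general durations and fixed population densities, Billiard, Bansaye and Chazottes \cite{BBC} compute functional responses by renewal theory. Bansaye and Cloez \cite{BC} treat the coupled problem, where predators deplete the preys and thereby modify their own searching times. As in the work of M\'el\'eard and Tran \cite{MT}, their fast variable is an age distribution. Their proof, the only one that we know, combines a moment estimate on ages obtained by discretization, martingale problems, the Aldous--Rebolledo criterion, the disintegration of a limiting occupation measure and a Poisson equation. Our purpose is to replace these steps by one comparison with sums of i.i.d.\ variables.

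The model is roughly as follows. There are of order $K_1$ preys and $K_2$ predators, with $1\ll K_2\ll K_1$. At prey density $x$, a predator searches for a time $T_S(x)$, removes one prey, manipulates it for a time $T_M(x)$ and starts again. These activities are accelerated by the factor $K_1/K_2$. A predator whose current status $r\in\{S,M\}$ has lasted for a time $a$ reproduces at rate $\gamma_r(a)$ and dies at rate $\beta_r(a)$. The corresponding rates for preys are constants $\gamma$ and $\beta$. The theorem of \cite{BC} identifies the limiting age distribution, and states that the two densities converge to the solution of
\begin{equation}\label{eq:ode}
\left\{
\begin{array}{rcl}
x'(t)&=&(\gamma-\beta)x(t)-y(t)\phi(x(t)),\\
y'(t)&=&y(t)\psi(x(t)),
\end{array}
\right.
\end{equation}
where
\begin{equation}\label{eq:responses}
\phi(x)=\frac{1}{\E[T_S(x)+T_M(x)]},\qquad
\psi(x)=\phi(x)\sum_{r}\E\int_0^{T_r(x)}\big(\gamma_r(a)-\beta_r(a)\big)\,da.
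\end{equation}

We call a manipulation followed by a search a \emph{cycle}, and we number all the cycles of the population as they begin. While the prey density stays in a small interval, the length of the $n$-th cycle lies between the $n$-th terms of two i.i.d.\ sequences with nearly equal means. This may fail for a cycle which is cut by a death or by an end of the observation window. But there are at most three such cycles per predator, hence $O(K_2)$ of them, which is negligible on the scale $K_1$. So the total time lived by predators is close to the number of cycles multiplied by their mean length. This gives $\phi$. Weighting time by a function of status and age gives $\psi$ and the age distribution. The same comparison provides compactness.

The ingredients are classical. The renewal interpretation of $\phi$ is that of \cite{BBC}, and averaging for recurrent processes of semi-Markov type was developed by Anisimov \cite{An}. Exponential thresholds are used in Sellke's construction of epidemics \cite{Se} and, together with time changes of Poisson processes \cite[Chapter 6]{EK}, in the next reaction method \cite{And}. Extracting Lipschitz limits path by path and differentiating them is the fluid limit technique of queueing theory, see Dai \cite{Dai}. What we add is the comparison for the pooled cycles (Lemma~\ref{lem:key}) and the proof that it yields. No result of \cite{BC} is used.

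Section~\ref{se:model} constructs the process. Section~\ref{se:scaling} states and proves the convergence, Theorem~\ref{thm:main}. Section~\ref{se:examples} contains examples about the hypotheses and is not needed for the proof.

\medskip
\noindent{\bf Notation}. The maximal age is $a_\infty\in(0,\infty]$, and $\X=\{S,M\}\times[0,a_\infty)$. Sums over $r$ run over $\{S,M\}$, and $\overline r$ is the status other than $r$. We write $\langle\mu,g\rangle=\int g\,d\mu$ and $\|g\|=\sup|g|$. Finite measures converge narrowly when their integrals against bounded continuous functions converge. Statement numbers in \cite{BC} refer to the preprint of March 2021.

\section{The individual based model}\label{se:model}

For a status $r$ and a prey density $x>0$, the variable $T_r(x)$ has a density, with support $[0,a_\infty)$. Its hazard rate $\alpha_r(a,x)$ is a Borel function of $(a,x)$, and
\[
p_r(x,a)=\P(T_r(x)>a)=\exp\Big(-\int_0^a\alpha_r(u,x)\,du\Big),\qquad a<a_\infty .
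\]
The functions $\gamma_\bullet(r,a)=\gamma_r(a)$ and $\beta_\bullet(r,a)=\beta_r(a)$ are non-negative, bounded and measurable on $\X$, and $\gamma,\beta\geq0$.

We include the scaling from the start. Let $K=(K_1,K_2)$, with $K_1\geq K_2\geq1$, and $\lambda_K=K_1/K_2$. Let $\Xi^K(t)$ be the number of preys at time $t$ divided by $K_1$. Writing $(r_i(t),a_i(t))\in\X$ for the status and the age in this status of predator $i$, we set
\[
\Y^K(t)=\frac1{K_2}\sum_{i\text{ alive at }t}\delta_{(r_i(t),a_i(t))},\qquad
y^K(t)=\langle\Y^K(t),1\rangle,\qquad
\Gamma^K_t(g)=\int_0^t\langle\Y^K(s),g\rangle\,ds .
\]
Ages grow at speed $\lambda_K$, and the following events occur.
\begin{itemize}
\item A predator in state $(r,a)$ jumps to $(\overline r,0)$ at rate $\lambda_K\alpha_r(a,\Xi^K(t))$. If $r=S$, this is a \emph{capture} and one prey is removed.
\item A predator in state $(r,a)$ produces a new predator in state $(M,0)$ at rate $\gamma_r(a)$, and dies at rate $\beta_r(a)$.
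\item Each prey produces a new prey at rate $\gamma$, and dies at rate $\beta$.
\end{itemize}
Initially there are $\lfloor K_1x_0\rfloor$ preys and $\lfloor K_2y_0\rfloor$ predators, where $x_0,y_0>0$. The initial states of the predators are arbitrary, possibly random, with ages at most a fixed $a_0<a_\infty$. This is the accelerated and scaled process of \cite[Section 3.1]{BC}. We freeze it if the preys die out. Any other convention would do, since we shall see that this does not happen on a given bounded time interval when $K$ is large.

\subsection{Existence and representation by cycles}

A predator begins a cycle when it is born and after each of its captures. The cycle consists of a \emph{phase} $M$ and then a phase $S$, and it ends at the next capture or death of that predator. Each initial predator is given a cycle already in progress. We number the cycles $n=1,2,\ldots$ in the order in which they begin, the initial ones first, and we set
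\[
N^K(t)=\frac1{K_1}\,\#\{\text{cycles begun in }[0,t]\}.
\]

Take standard exponential variables $E_n^r$ ($n\geq1$, $r\in\{S,M\}$), unit rate Poisson processes $\Pi_1,\dots,\Pi_4$ and a sequence of uniform variables. They are independent of each other and of the initial states, and they are the same for all $K$. We use them as follows.
\begin{itemize}
\item Phase $r$ of cycle $n$, carried by predator $i$, accumulates the hazard
\[
\int\lambda_K\alpha_r\big(a_i(s),\Xi^K(s)\big)\,ds
\]
from its beginning (or from time $0$). Unless the predator dies first, the phase ends when this integral reaches $E^r_n$.
\item The numbers of prey births, prey deaths, predator births and predator deaths up to time $t$ are respectively
\begin{equation}\label{eq:poisson}
\Pi_1\Big(K_1\gamma\!\int_0^t\Xi^K\Big),\quad
\Pi_2\Big(K_1\beta\!\int_0^t\Xi^K\Big),\quad
\Pi_3\big(K_2\Gamma^K_t(\gamma_\bullet)\big),\quad
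\Pi_4\big(K_2\Gamma^K_t(\beta_\bullet)\big).
\end{equation}
At a predator death, a new uniform variable selects the victim, with probabilities proportional to the current death rates.
\end{itemize}

\begin{prop}\label{prop:exist}
These rules define a process with the prescribed rates for all times. Almost surely, for each $T>0$ there is a finite $C$, independent of $K$, such that at most $CK_1$ preys, $CK_2$ predators and $CK_1$ cycles appear during $[0,T]$, initial ones included.
\end{prop}

\begin{proof}
We proceed event by event. Each running phase has a remaining threshold, and each $\Pi_j$ has a remaining gap to its next point. These amounts are consumed at the rates of the corresponding events, and the first to be exhausted triggers the next event. This happens before any age reaches $a_\infty$, because $\int_a^{a_\infty}\alpha_r(u,x)\,du=\infty$. By induction and lack of memory, the remaining amounts just after an event are independent standard exponential variables given the past. This includes the threshold of a new phase, which has not been used and whose index is determined by the past. Hence events occur at the prescribed rates.

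Almost surely, there is $c<\infty$ with $\Pi_j(u)\leq c+2u$ for all $j$ and $u$. Let $P(t)$ count the predators which appear in $[0,t]$. Before any accumulation of events,
\[
P(t)\leq K_2y_0+c+2\|\gamma_\bullet\|\int_0^tP(s)\,ds,
\]
so $P(t)\leq(K_2y_0+c)e^{2\|\gamma_\bullet\|t}$ by Gronwall's lemma. Likewise, at most $(K_1x_0+c)e^{2\gamma t}$ preys appear. Every cycle begins with the appearance of a predator or the capture of a prey, so the sum of these two bounds controls the number of cycles. Every event is a birth, a death or the end of a phase, so events do not accumulate.
\end{proof}

\subsection{Bounds on the mean reward of a cycle}

For a compact interval $J\subset(0,\infty)$, we introduce the extreme cumulative hazards\footnote{The integrands are Lebesgue measurable by the measurable projection theorem. When $\alpha_r(u,\cdot)$ is continuous, one may simply use a countable dense subset of $J$.}
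\[
\Al^J_r(a)=\int_0^a\inf_{x\in J}\alpha_r(u,x)\,du,\qquad
\Au^J_r(a)=\int_0^a\sup_{x\in J}\alpha_r(u,x)\,du .
\]

\begin{assumption}\label{hyp:alpha}
For $r\in\{S,M\}$:
\begin{itemize}
\item[a)] for each $x>0$, the function $\alpha_r(a,\cdot)$ is continuous at $x$ for almost every $a$;
\item[b)] for each compact interval $J\subset(0,\infty)$,
\[
\Au^J_r(a)<\infty\quad\text{for all }a<a_\infty,\qquad
\int_0^{a_\infty}e^{-\Al^J_r(a)}\,da<\infty .
\]
\end{itemize}
\end{assumption}

Let $g:\X\to\R_+$ be bounded and measurable. The mean integral of $g$ over a cycle at constant density $x$ is
\[
m_x(g)=\sum_r\int_0^{a_\infty}g(r,a)\,p_r(x,a)\,da .
\]
For $x\in J$, it lies between
\[
m_J^-(g)=\sum_r\int_0^{a_\infty}g(r,a)\,e^{-\Au^J_r(a)}\,da
\quad\text{and}\quad
m_J^+(g)=\sum_r\int_0^{a_\infty}g(r,a)\,e^{-\Al^J_r(a)}\,da .
\]

\begin{lem}\label{lem:cont}
Under Assumption~\ref{hyp:alpha}, $0<m^-_J(1)\leq m_J^+(1)<\infty$. As $J\ni x$ shrinks to $x$, both $m_J^\pm(g)$ tend to $m_x(g)$. In particular, $x\mapsto m_x(g)$ is continuous.
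\end{lem}

\begin{proof}
The first claim follows from b). Let $J$ shrink inside a fixed compact interval $I$. By a) and dominated convergence, with dominating function $\sup_I\alpha_r$, both $\Al_r^J(a)$ and $\Au_r^J(a)$ tend to $\int_0^a\alpha_r(u,x)\,du$. Apply dominated convergence once more, with dominating function $\|g\|e^{-\Al^I_r}$.
\end{proof}

\section{Scaling limit and averaging}\label{se:scaling}

\subsection{Convergence to the dynamical system}

From now on, $K$ runs through any sequence such that $K_2\to\infty$ and $\lambda_K\to\infty$. By Fubini's theorem, the functions in \eqref{eq:responses} are
\[
\phi(x)=\frac1{m_x(1)},\qquad \psi(x)=\phi(x)\big(m_x(\gamma_\bullet)-m_x(\beta_\bullet)\big).
\]
They are continuous by Lemma~\ref{lem:cont}.

\begin{assumption}\label{hyp:ode}
System \eqref{eq:ode} has a solution $(x,y)\in\mathcal C^1(\R_+,(0,\infty)^2)$ starting from $(x_0,y_0)$. It is unique: any positive solution on an interval $[0,\tau]$ with this initial value coincides with it there.
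\end{assumption}

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{hyp:alpha} and~\ref{hyp:ode} hold, and let $T>0$. Almost surely:
\begin{itemize}
\item[i)] $(\Xi^K,y^K)$ converges to $(x,y)$ uniformly on $[0,T]$;
\item[ii)] for each $r\in\{S,M\}$, the measure $\Y^K(t,\{r\},da)\,dt$ on $[0,T]\times[0,a_\infty)$ converges narrowly to
\[
y(t)\,p_r(x(t),a)\,\phi(x(t))\,dt\,da .
\]
\end{itemize}
Consequently, for any construction of the process, i) holds in law in $\mathbb D([0,T],\R_+^2)$ and ii) holds in law for the narrow topology.
\end{thm}

The last sentence is the conclusion of \cite[Theorem 3.4]{BC}, with $\psi$ as in the introduction of that paper (the formula in its Section 3 displays only the death rates). Let us compare the hypotheses. Assumption 3.2 of \cite{BC} requires, for a suitable function $\mathbf V\geq1$ tending to infinity at $a_\infty$, a bound which gives
\begin{equation}\label{eq:BC}
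\int_0^{a_\infty}\mathbf V(a)\Big(1+\sup_{x\in J}\alpha_r(a,x)\Big)e^{-\Al_r^J(a)/2}\,da<\infty
\end{equation}
for every compact interval $J\subset(0,\infty)$. This implies both parts of Assumption~\ref{hyp:alpha}~b), since $\Al^J_r$ is finite and non-decreasing on $[0,a_\infty)$. We do not need the continuity in age assumed there.

We have also spelled out two points which are implicit in \cite{BC}. Continuity in the prey density is not listed among its assumptions, but joint continuity of $\alpha_r$ is invoked before its Lemma 2.3 and in the proof of its Lemma 3.7. Uniqueness is stated for global solutions, but is applied up to an exit time, that is, in the sense of Assumption~\ref{hyp:ode}. Section~\ref{se:counter} shows that the theorem is false if either point is dropped.

\subsection{Proofs}

Choose a compact interval $I\subset(0,\infty)$ with rational endpoints, whose interior contains $x([0,T])$, and set
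\[
\tau^K=T\wedge\inf\{t\geq0:\Xi^K(t)\notin I\}.
\]
Let $\mathcal J$ be the set of compact subintervals of $I$ with rational endpoints. Let $\mathcal G$ consist of the functions $1$, $\gamma_\bullet$, $\beta_\bullet$ and the indicators of the sets $\{r\}\times[0,q)$, where $q\in(0,a_\infty)$ is rational or $q=a_\infty$. For $J\in\mathcal J$ and $g\in\mathcal G$, define
\begin{gather*}
\xi_n^-=\sum_r\int_0^{a_\infty}g(r,a)\,\one_{\{\Au^J_r(a)<E_n^r\}}\,da,\qquad
\xi_n^+=\sum_r\int_0^{a_\infty}g(r,a)\,\one_{\{\Al^J_r(a)<E_n^r\}}\,da,\\
L_n=\sum_r\int_0^{a_\infty}\one_{\{\Al^I_r(a)<E_n^r+\Al_r^I(a_0)\}}\,da .
\end{gather*}
Each of these three sequences is i.i.d.\ and does not depend on $K$. Moreover,
\[
0\leq\xi_n^-\leq\xi_n^+\leq\|g\|L_n,\qquad
\E[\xi_n^\pm]=m_J^\pm(g),\qquad
\E[L_n]\leq\sum_re^{\Al^I_r(a_0)}\int_0^{a_\infty}e^{-\Al^I_r(a)}\,da<\infty .
\]

We fix an outcome for which Proposition~\ref{prop:exist} holds, with constant $C$, and for which the strong law of large numbers holds for the $\Pi_j$, for all the sequences $(\xi_n^\pm)_n$ and for the sequences $((L_n-k)^+)_n$, $k\in\N$. These are countably many almost sure conditions. The rest of the argument is deterministic.

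\begin{lem}\label{lem:key}
For $J\in\mathcal J$ and $g\in\mathcal G$, there is a sequence $\varepsilon_K\to0$ with the following property. If $0\leq s\leq t\leq\tau^K$ and $\Xi^K$ stays in $J$ during $[s,t)$, then
\[
m_J^-(g)\big(N^K(t)-N^K(s)\big)-\varepsilon_K
\leq\Gamma_t^K(g)-\Gamma_s^K(g)
\leq m_J^+(g)\big(N^K(t)-N^K(s)\big)+\varepsilon_K .
\]
\end{lem}

\begin{proof}
Let $D_n^r$ be the set of ages that phase $r$ of cycle $n$ goes through during $[s,t]$. Since ages grow at speed $\lambda_K$ and $K_1=\lambda_KK_2$,
\[
K_1\big(\Gamma_t^K(g)-\Gamma_s^K(g)\big)=\sum_nR_n,\qquad
R_n=\sum_r\int_{D_n^r}g(r,a)\,da .
\]

Every phase starts at an age at most $a_0$. If it is still running at age $a$, no later than time $\tau^K$, its accumulated hazard is at least $\Al^I_r(a)-\Al^I_r(a_0)$ and is less than $E^r_n$. Therefore
\begin{equation}\label{eq:crude}
0\leq R_n\leq\|g\|L_n\qquad\text{for all }n.
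\end{equation}
Suppose now that cycle $n$ begins in $(s,t]$ and ends with a capture by time $t$. Both of its phases start at age $0$, and the hazard accumulated up to age $a$ lies between $\Al^J_r(a)$ and $\Au^J_r(a)$. Each phase ends exactly when this hazard reaches $E_n^r$. Hence
\begin{equation}\label{eq:sandwich}
\xi_n^-\leq R_n\leq\xi_n^+ .
\end{equation}

The cycles begun in $(s,t]$ form the interval of integers $H=(K_1N^K(s),K_1N^K(t)]$. Let $B$ be the set of cycles which are running at time $s$, are running at time $t$, or have been ended by a death by time $t$. Then \eqref{eq:sandwich} holds for $n\in H\setminus B$, and $R_n=0$ for $n\notin H\cup B$. With \eqref{eq:crude}, we obtain
\begin{equation}\label{eq:sum}
\sum_{n\in H}\xi_n^--\|g\|\sum_{n\in B}L_n
\ \leq\ \sum_nR_n\ \leq\
\sum_{n\in H}\xi_n^++\|g\|\sum_{n\in B}L_n .
\end{equation}

Both $H$ and $B$ are contained in $[1,CK_1]$. The law of large numbers gives
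\[
\max_{j\leq CK_1}\Big|\sum_{n\leq j}\big(\xi_n^\pm-m_J^\pm(g)\big)\Big|=o(K_1),
\]
so $\sum_{n\in H}\xi_n^\pm=m_J^\pm(g)\,\#H+o(K_1)$, uniformly in $s$ and $t$. Each predator contributes at most three cycles to $B$. Thus, for every $k\in\N$,
\[
\frac1{K_1}\sum_{n\in B}L_n\leq\frac{3Ck}{\lambda_K}+\frac1{K_1}\sum_{n\leq CK_1}(L_n-k)^+ .
\]
The right-hand side does not depend on $s$ or $t$. It tends to $C\,\E[(L_1-k)^+]$, which is arbitrarily small for large $k$. It remains to divide \eqref{eq:sum} by $K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Compactness.} By Proposition~\ref{prop:exist}, $\Xi^K$, $y^K$ and $N^K$ are bounded by $C$ on $[0,T]$, and the number of captures up to time $t$ is $K_1N^K(t)-O(K_2)$. Also, $\sup_{u\leq v}|\Pi_j(u)-u|=o(v)$ as $v\to\infty$. Counting individuals with \eqref{eq:poisson}, we get, uniformly for $t\leq\tau^K$,
\begin{equation}\label{eq:balance}
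\begin{aligned}
\Xi^K(t)&=x_0+(\gamma-\beta)\int_0^t\Xi^K(s)\,ds-N^K(t)+o(1),\\
y^K(t)&=y_0+\Gamma^K_t(\gamma_\bullet)-\Gamma^K_t(\beta_\bullet)+o(1).
\end{aligned}
\end{equation}
The function $t\mapsto\Gamma_t^K(g)$ is Lipschitz with constant $C\|g\|$. Lemma~\ref{lem:key} with $J=I$ and $g=1$ then gives
\[
0\leq N^K(t)-N^K(s)\leq\frac{C(t-s)+\varepsilon_K}{m_I^-(1)},\qquad s\leq t\leq\tau^K .
\]
So each of $\Xi^K$, $y^K$, $N^K$ and $\Gamma^K(g)$, stopped at $\tau^K$, is bounded and has increments $O(|t-s|)+o(1)$, uniformly. We apply the Arzel\`a--Ascoli theorem, which allows such a vanishing error, and a diagonal extraction over $g\in\mathcal G$. Any subsequence has a further subsequence along which $\tau^K\to\tau$ and the stopped functions converge uniformly on $[0,T]$ to Lipschitz functions $\tilde x$, $\tilde y$, $N$ and $\Gamma(g)$. We work along such a subsequence. The function $\tilde x$ takes its values in $I$, and $\Gamma_t(1)=\int_0^t\tilde y(s)\,ds$ for $t\leq\tau$.

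\medskip
\emph{Identification.} At almost every $t<\tau$, the functions $N$ and $\Gamma(g)$, $g\in\mathcal G$, are all differentiable. Fix such a $t$, and let $J\in\mathcal J$ be a neighborhood of $\tilde x(t)$ relative to $I$. For each small $h>0$ and all large $K$, we have $t+h<\tau^K$ and $\Xi^K$ stays in $J$ during $[t,t+h]$. Apply Lemma~\ref{lem:key} on this time interval, let $K\to\infty$, divide by $h$ and let $h\to0$. This gives
\[
m_J^-(g)\,N'(t)\leq\frac{d}{dt}\Gamma_t(g)\leq m_J^+(g)\,N'(t).
\]
Shrinking $J$, we deduce from Lemma~\ref{lem:cont} that $\frac{d}{dt}\Gamma_t(g)=m_{\tilde x(t)}(g)\,N'(t)$. For $g=1$, this reads $N'(t)=\tilde y(t)\phi(\tilde x(t))$. Since $N(0)=0$, we obtain for all $t\leq\tau$ and $g\in\mathcal G$,
\begin{equation}\label{eq:limit}
N(t)=\int_0^t\tilde y(s)\phi(\tilde x(s))\,ds,\qquad
\Gamma_t(g)=\int_0^t\tilde y(s)\phi(\tilde x(s))\,m_{\tilde x(s)}(g)\,ds .
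\end{equation}

\medskip
\emph{Conclusion.} Passing to the limit in \eqref{eq:balance} and using \eqref{eq:limit}, we see that $(\tilde x,\tilde y)$ solves \eqref{eq:ode} on $[0,\tau]$ and starts from $(x_0,y_0)$. It is positive, because $\tilde x\in I$ and $\tilde y(t)=y_0\exp\int_0^t\psi(\tilde x(s))\,ds$. By Assumption~\ref{hyp:ode}, it equals $(x,y)$ on $[0,\tau]$. In particular, $\Xi^K(\tau^K)$ tends to $x(\tau)$, an interior point of $I$. As $\Xi^K(\tau^K)\notin I$ whenever $\tau^K<T$, we have $\tau^K=T$ for large $K$. The limits do not depend on the subsequence, so the whole sequence converges. This proves i).

Finally, take $g=\one_{\{r\}\times[0,q)}$ in \eqref{eq:limit}. The mass given by $\Y^K(s,\{r\},da)\,ds$ to $[0,t]\times[0,q)$ converges to
\[
\int_0^t\int_0^q y(s)\,p_r(x(s),a)\,\phi(x(s))\,da\,ds,
\]
for every $t\leq T$, every rational $q<a_\infty$ and $q=a_\infty$. Thus the distribution functions converge on a dense set, and the total masses converge. This is the narrow convergence in ii).
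\end{proof}

\section{Examples and remarks}\label{se:examples}

\subsection{Heavy tailed durations}

Consider the Pareto hazard rate
\[
\alpha_r(a,x)=\frac{k_r(x)}{a}\,\one_{\{a\geq z_r(x)\}},
\]
where $k_r$ and $z_r$ are positive and continuous. Assumption~\ref{hyp:alpha} holds exactly when $k_r(x)>1$ for all $r$ and $x$, that is, when the mean durations are finite. Condition \eqref{eq:BC} requires $k_r(x)>2$. When $a_\infty<\infty$, the integral in Assumption~\ref{hyp:alpha}~b) is automatically finite, and nothing is asked about the growth of the rates near $a_\infty$.

\subsection{The role of continuity and uniqueness}\label{se:counter}

We justify the two points made after Theorem~\ref{thm:main}. Take $a_\infty=\infty$, $x_0=y_0=1$, $\gamma=1$, $\beta=0$, $\gamma_\bullet=\beta_\bullet=0$ and
\[
\alpha_S(a,x)=\alpha_M(a,x)=2\big(x+h(x)\big),\qquad
h(x)=\one_{\{x\neq1\}}\quad\text{or}\quad h(x)=|x-1|^{1/4}.
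\]
These rates do not depend on age and satisfy \eqref{eq:BC}. System \eqref{eq:ode} reduces to $y\equiv1$ and $x'=-h(x)$. For the first $h$, the only $\mathcal C^1$ solution on any interval $[0,\tau]$ is $x\equiv1$, but the rates are discontinuous in $x$. For the second $h$, the rates are continuous and $x\equiv1$ is the only global positive solution, but there are other solutions, which reach $0$ in finite time.

In neither case does $\Xi^K$ converge to $1$. To see this, take $K_1\in\N+\frac12$ and $K_2=\lfloor K_1^{1/2}\rfloor$, so that $|\Xi^K-1|\geq1/(2K_1)$ at all times. Suppose that $\Xi^K\to1$ in probability, uniformly on $[0,1]$. Changes of status occur at total rate $2K_1(\Xi^K+h(\Xi^K))$. Since each predator alternates, the number of captures is half the number of changes, up to an error of at most $K_2$. Doob's inequality, applied up to the exit time of $[\frac12,\frac32]$, then gives, uniformly for $t\leq1$,
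\[
1-\Xi^K(t)=v(t)+O_{\P}(K_1^{-1/2}),\qquad v(t)=\int_0^th(\Xi^K(s))\,ds .
\]
For the first $h$, we have $v(t)=t$, a contradiction. For the second, $v(t)\geq(2K_1)^{-1/4}t$. So, with probability tending to one, $1-\Xi^K\geq v/2>0$ on $[\frac12,1]$. On this interval $v'\geq(v/2)^{1/4}$ almost everywhere, whence $v(1)^{3/4}\geq\frac38\,2^{-1/4}$. This is again a contradiction.

\end{document}
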